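\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}

\title{The Lawrence--Krammer--Bigelow representation\\ extends to string link concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Lawrence--Krammer--Bigelow representation of the braid group to a unitary representation, of the same dimension, of the concordance group of string links. Its entries are algebraic functions of the two parameters. It follows that the Garside infimum extends to a superadditive concordance invariant, and that the braid group is undistorted in the concordance group. Without concordance invariance, we also extend all the Lawrence representations to arbitrary tangles. This answers a question of Cimasoni and Turaev.
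\end{abstract}

\section{Introduction}

This paper carries the faithful linear representation of the braid group $B_n$ over to string links and tangles. The representation was found by Lawrence \cite{Law}, and Bigelow \cite{Big} and Krammer \cite{Kr2} proved that it is faithful. It assigns to a braid a square matrix of size $n(n-1)/2$ over $\Z[q^{\pm1},t^{\pm1}]$. We call it the LKB representation. It is the second member of Lawrence's sequence of homological representations, the first being the Burau representation.

The Burau representation lives on objects more general than braids. Le Dimet \cite{LeD} extended it to string links, at the price of allowing rational functions as entries. His extension is a representation of the concordance group $\C_n$ of string links (see also \cite{KLW}). Cimasoni and Turaev \cite{CT} went on to all oriented tangles, and asked whether Lawrence's representation extends as well. Both constructions take the twisted homology of the tangle exterior, and this does not transfer directly. The LKB representation comes from pairs of points in a punctured disk, with $t$ recording how the two points wind around each other. In a $3$-manifold there is no such winding number.

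Our main result, Theorem \ref{thm:main}, is that the LKB representation nevertheless extends to a homomorphism
\[
L\colon \C_n\longrightarrow \GL_{n(n-1)/2}(\Bbbk),
\]
where $\Bbbk$ is an algebraic extension of $\Q(q,t)$. The extension is unitary. It is injective on braids, which Le Dimet's one-variable representation is not for $n\ge5$ \cite{Big5}; we know of no earlier finite-dimensional representation of $\C_n$ proved to be injective on braids for all $n$. The powers of $t$ and $q$ in $L$ then extend the classical and the dual Garside infimum from braids to concordance classes. In particular, $B_n$ is undistorted in every finitely generated subgroup of $\C_n$ that contains it.

The construction avoids configuration spaces. We put both parameters into a local system $V$ of rank $n$ on the punctured disk, the monodromy of Pochhammer's hypergeometric equation. This local system is a deformation of the trivial one, so it extends over the exterior of any string link by Stallings' theorem. It is also rigid, so what arrives at the top of the string link is again isomorphic to $V$. Hence string links act on the cohomology of the punctured disk with coefficients in any tensor construction on $V$. We show that the parabolic cohomology of $\bigwedge^2V$ gives exactly the LKB representation.

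Several ingredients are classical. The action of $\C_n$ on the nilpotent quotients of a free group is studied in \cite{HL}. The rigidity of Pochhammer's local system is a basic example in Katz's theory \cite{Katz,DR}, and braid actions on parabolic cohomology are described in \cite{DW}. The Long--Moody construction produces larger braid representations containing the LKB representation \cite{Long,BM}, and is related to Katz's middle convolution in \cite{HN}. Unitarity on braids is due to Budney \cite{Bud} and to Song. The pro-nilpotent LKB representation of \cite{PS} goes in another direction: it enlarges the coefficient ring and keeps the braid group. What is new here is the use of rigidity to pass to string links, together with a description of the LKB representation that survives the passage.

If one gives up concordance invariance, then every Lawrence representation extends to a functor on all framed oriented tangles (Theorem \ref{thm:tangles}). This second answer to the question of \cite{CT} is assembled from known results on quantum supergroups. For the LKB representation it uses the category underlying the Links--Gould polynomial, in which Marin and Wagner \cite{MW} proved that braids act faithfully. The two answers are not merged here. The concordance invariant extension is constructed only for string links, and we do not obtain one for the Lawrence representations beyond the second.

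Section 2 contains the algebra of the Pochhammer representation. In Section 3 we define $L$ and state three lemmas about it, which are proved in Section 4. Section 5 gives an example with irrational entries. Section 6 treats the Garside invariants, and Section 7 arbitrary tangles.

\section{Formal representations of the free group}

Fix $n\ge2$. Let $F$ be the free group on $x_1,\dots,x_n$, and set $\partial=x_n\cdots x_1$. Let $\widehat F=\varprojlim F/\gamma_kF$ be the completion of $F$ along its lower central series, with the inverse limit topology. Set
\[
R=\Z[[q-1,t-1]],\qquad I=(q-1,t-1)\subset R,
\]
and let $K$ be the field of fractions of $R$. The substitution $q\mapsto q^{-1}$, $t\mapsto t^{-1}$ is a continuous involution of $R$. We extend it to $K$ and denote it by a bar. Let $\Bbbk\subset K$ be the field of elements algebraic over $\Q(q,t)$.

\subsection{Extension to the completion}

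Let $\U_N$ be the group of $(N\times N)$-matrices over $R$ that are upper unitriangular modulo $I$. Its reduction modulo $I^k$ has the form $1+J$ with $J$ a nilpotent ideal of a ring, so this reduction is a nilpotent group.

We call a representation on a finite-dimensional $K$-vector space \emph{formal} if it takes values in $\U_N$ in some basis. A block upper triangular representation of a finitely generated group is formal as soon as its diagonal blocks are. Indeed, rescaling the bases of the blocks clears the denominators of the other entries.

\begin{lem}\label{lem:ext}
Every formal representation of $F$ extends canonically to $\widehat F$. The extension is continuous in any basis as above. A linear map intertwining two formal representations of $F$ also intertwines their extensions.
\end{lem}

\begin{proof}
Choose a basis in which the values lie in $\U_N$. The reduction modulo $I^k$ factors through a nilpotent quotient of $F$, and the limit over $k$ is the unique continuous extension. An intertwiner has entries in $R$ after multiplication by a non-zero scalar, so the intertwining relation passes to the limit. Applied to the identity map, this shows that the extension does not depend on the basis.
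\end{proof}

We use the same letter for a formal representation and its extension. Let $\A$ be the group of automorphisms of the topological group $\widehat F$ that fix $\partial$ and permute the conjugacy classes of $x_1,\dots,x_n$. If $\theta$ is formal and $\varphi\in\A$, then the restriction of $\theta\circ\varphi$ to $F$ is formal, and its extension is $\theta\circ\varphi$.

\subsection{The Pochhammer representation}

Let $V=K^n$ with its standard basis $e_1,\dots,e_n$. Define $f_1,\dots,f_n\in V^*$ by
\[
f_i(e_j)=a_{ij}=\begin{cases}t(q-1)&\text{if }i<j,\\ qt-1&\text{if }i=j,\\ q-1&\text{if }i>j.\end{cases}
\]
Write $e\otimes f$ for the map $z\mapsto f(z)e$. The \emph{Pochhammer representation} is
\[
\rho\colon F\to\GL(V),\qquad \rho(x_i)=1+e_i\otimes f_i .
\]
It is formal because all $a_{ij}$ lie in $I$. An endomorphism commuting with $\rho$ preserves each line $Ke_i$. Since no $a_{ij}$ vanishes, it is a scalar.

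\begin{lem}\label{lem:prod}
Let $e'_1,\dots,e'_n$ be a basis of $V$, and let $y_i=1+e'_i\otimes f'_i$ with $f'_i(e'_i)=qt-1$. Let $A_+$ and $A_-$ be the strictly upper and strictly lower triangular parts of $A=(f'_i(e'_j))$. In this basis,
\[
y_n\cdots y_1-t=(1-A_-)^{-1}\bigl(t(q-1)+A_++tA_-\bigr).
\]
\end{lem}

\begin{proof}
We have $y_n\cdots y_1z=z+\sum c_ie'_i$, where $c_i=f'_i(z+\sum_{j<i}c_je'_j)$. Thus $c=Az+A_-c$, and
\[
y_n\cdots y_1=1+(1-A_-)^{-1}A=(1-A_-)^{-1}(qt+A_+).
\]
Now subtract $t$.
\end{proof}

For $\rho$, all entries of the last factor in the lemma are equal to $t(q-1)$. Let $\eps\in V^*$ be the sum of the coordinates, and set $u=\sum q^{i-1}e_i$. Then $(1-A_-)u=\sum e_i$, so
\begin{equation}\label{eq:boundary}
\rho(\partial)=t+t(q-1)\,u\otimes\eps .
\end{equation}
Hence $\rho(\partial)$ acts by $t$ on $\ker\eps$ and by $q^nt$ on $u$. It fixes no non-zero vector, so $f_1,\dots,f_n$ is a basis of $V^*$.

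\begin{lem}\label{lem:rigid}
For each $\varphi\in\A$ there is a unique $g_\varphi\in\GL(V)$ such that $\eps g_\varphi=\eps$ and
\[
\rho(\varphi(w))=g_\varphi\,\rho(w)\,g_\varphi^{-1}\quad\text{for all }w\in\widehat F .
\]
The map $\varphi\mapsto g_\varphi$ is a homomorphism.
\end{lem}

\begin{proof}
The matrix $y_i=\rho(\varphi(x_i))$ is conjugate to some $\rho(x_j)$. So $y_i=1+e'_i\otimes f'_i$ with $f'_i(e'_i)=qt-1$. Moreover $y_n\cdots y_1=\rho(\partial)$. The image of the invertible map $\rho(\partial)-1$ lies in the span of the $e'_i$, so these vectors form a basis.

By Lemma \ref{lem:prod} and \eqref{eq:boundary}, the matrix $t(q-1)+A_++tA_-$ has rank one. Its diagonal entries all equal $t(q-1)$. Its $(i,j)$ entry is therefore $t(q-1)\lambda_i/\lambda_j$ for some $\lambda_i\in K^\times$. Replace $(e'_i,f'_i)$ by $(\lambda_ie'_i,\lambda_i^{-1}f'_i)$. Then $f'_i(e'_j)=a_{ij}$ for all $i,j$. The map $g\colon e_i\mapsto e'_i$ now satisfies the conjugation formula on $F$, hence on $\widehat F$ by Lemma \ref{lem:ext}.

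Such a map $g$ is unique up to a scalar. It commutes with $\rho(\partial)$, so it preserves $\ker\eps$, and exactly one multiple of it fixes $\eps$. Multiplicativity follows from uniqueness.
\end{proof}

\subsection{Parabolic cohomology}

Set $E=\bigwedge^2V$ and $\rho_2=\bigwedge^2\rho$. Elements of $\GL(V)$ act on $E$ in the natural way. A cocycle $c\colon F\to E$ is the same thing as an affine action
\[
w*z=\rho_2(w)z+c(w)
\]
of $F$ on $E$. This is a block triangular representation on $E\oplus K$. It is formal, so $c$ extends canonically to $\widehat F$.

The cocycle $c$ is \emph{parabolic} if each $x_i$ has a fixed point $p_i\in E$. It is a coboundary if the $x_i$ have a common fixed point. Let $H$ be the space of parabolic cocycles modulo coboundaries.

The map $\rho_2(x_i)$ acts by $1$ on $\bigwedge^2\ker f_i$ and by $qt$ on the complement $e_i\wedge\ker f_i$. So $p_i$ is determined modulo $\bigwedge^2\ker f_i$, which is the common kernel of the forms $f_i\wedge f_j\in E^*$ with $j\ne i$. For $i\neq j$ we may therefore define $v_{ij}=v_{ji}\in H^*$ by
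\[
v_{ij}(c)=(f_i\wedge f_j)(p_i-p_j).
\]

\begin{lem}\label{lem:basis}
The forms $v_{ij}$ with $i<j$ are a basis of $H^*$.
\end{lem}

\begin{proof}
Since $F$ is free, the numbers $(f_i\wedge f_j)(p_i)$ with $i\ne j$ can be prescribed arbitrarily. So the $v_{ij}$ are independent. Suppose they all vanish on $c$. Define $p\in E$ by
\[
(f_i\wedge f_j)(p)=(f_i\wedge f_j)(p_i)=(f_i\wedge f_j)(p_j)\qquad(i<j).
\]
Then $p-p_i\in\bigwedge^2\ker f_i$ for every $i$, so $p$ is a common fixed point.
\end{proof}

\section{The representation}

\subsection{The concordance group}

An \emph{$n$-string link} is a tangle in $D^2\times[0,1]$ made of $n$ intervals, each joining one of $n$ fixed points of the bottom disk to one of the same points of the top disk. The endpoints may be permuted. Two string links are \emph{concordant} if they are joined by $n$ disjoint locally flat disks in $D^2\times[0,1]\times[0,1]$ that are products along the endpoints. Under stacking, the concordance classes form a group $\C_n$, and braids give a homomorphism $B_n\to\C_n$.

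Identify $F$ with the fundamental group of the punctured disk, so that the $x_i$ are meridians and $\partial$ is the boundary. Let $\pi$ be the group of the complement of a string link $\tau$, and let $i_0,i_1\colon F\to\pi$ be induced by the bottom and the top. Both maps are isomorphisms on $H_1$, and $H_2(\pi)=0$.

Stallings' theorem \cite{Sta} says that a group homomorphism which is bijective on $H_1$ and onto on $H_2$ induces isomorphisms on all lower central quotients. So $i_0$ and $i_1$ induce isomorphisms $\widehat F\to\widehat\pi$, and we set
\[
\varphi_\tau=i_0^{-1}\,i_1\colon\widehat F\to\widehat F .
\]
We have $i_0(\partial)=i_1(\partial)$, and the two meridians at the ends of a strand are conjugate in $\pi$. Hence $\varphi_\tau\in\A$. Stallings' theorem applies equally to the complement of a concordance, and $\tau\mapsto\varphi_\tau$ is a homomorphism $\C_n\to\A$. This is the Artin representation of \cite{HL}, where the string links are pure; the argument does not use purity. We fix conventions so that the generator $\sigma_k$ of $B_n$ acts by
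\[
x_k\mapsto x_{k+1},\qquad x_{k+1}\mapsto x_{k+1}x_kx_{k+1}^{-1},\qquad x_j\mapsto x_j\quad(j\ne k,k+1).
\]

\subsection{Construction}

For $\varphi\in\A$ and a cocycle $c$, set
\[
(\varphi\cdot c)(w)=g_\varphi\,c(\varphi^{-1}(w)).
\]
By Lemma \ref{lem:rigid}, this is a cocycle. In its affine action, $w$ acts by $z\mapsto g_\varphi\bigl(\varphi^{-1}(w)*g_\varphi^{-1}z\bigr)$. The element $\varphi^{-1}(x_i)$ is conjugate to a generator, so it has a fixed point when $c$ is parabolic. A common fixed point of $F$ is fixed by $\widehat F$. We thus get a left action of $\A$ on $H$.

Let $\A$ act on $H^*$ by $(\varphi v)(c)=v(\varphi^{-1}\cdot c)$. If $p(w)$ denotes a fixed point of $w$ for the cocycle $c$, then
\begin{equation}\label{eq:action}
(\varphi\,v_{ij})(c)=\bigl(f_ig_\varphi^{-1}\wedge f_jg_\varphi^{-1}\bigr)\bigl(p(\varphi(x_i))-p(\varphi(x_j))\bigr).
\end{equation}
For a string link $\tau$, let $L(\tau)$ be the matrix of $\varphi_\tau$ on $H^*$ in the basis $(v_{ij})$.

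\begin{lem}\label{lem:braid}
The generator $\sigma_k$ fixes $v_{ij}$ if $i,j\notin\{k,k+1\}$. For $j\ne k,k+1$,
\begin{align*}
\sigma_k\,v_{k,k+1}&=tq^2\,v_{k,k+1},\\
\sigma_k\,v_{kj}&=v_{k+1,j},\\
\sigma_k\,v_{k+1,j}&=q\,v_{kj}+(1-q)\,v_{k+1,j}+
\begin{cases}(q^2-q)\,t\,v_{k,k+1}&\text{if }j<k,\\ (q^2-q)\,v_{k,k+1}&\text{if }j>k+1.\end{cases}
\end{align*}
\end{lem}

These are Krammer's formulas \cite{Kr1} for the LKB representation. After the change $t\mapsto-t$, they are also the formulas in the introduction of \cite{IW}.

\begin{lem}\label{lem:alg}
For every string link $\tau$, the entries of $L(\tau)$ lie in $\Bbbk$.
\end{lem}

\begin{lem}\label{lem:unit}
The action of $\A$ on $H^*$ preserves a non-degenerate skew-hermitian form whose matrix has entries in $\Q(q,t)$.
\end{lem}

The three lemmas are proved in Section 4. With the faithfulness theorem of Bigelow and Krammer, they give our main result.

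\begin{thm}\label{thm:main}
For every $n\ge2$, the map $L\colon\C_n\to\GL_{n(n-1)/2}(\Bbbk)$ is a group homomorphism. It preserves a non-degenerate skew-hermitian form, and its composition with $B_n\to\C_n$ is the LKB representation. In particular, $L$ is injective on braids.
\end{thm}

The graph of a unitary isomorphism is a Lagrangian relation in the sense of \cite{CT}. So $L$ gives a functor from string links to Lagrangian relations over $\Bbbk$. Since $L(\tau)$ depends only on $\varphi_\tau$, it is trivial on pure string links whose Milnor invariants all vanish.

\section{Proof of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:braid}]
Set $y=\rho(x_{k+1})$, so that $y^{-1}=1-(qt)^{-1}e_{k+1}\otimes f_{k+1}$. Define $g\in\GL(V)$ by
\begin{equation}\label{eq:burau}
ge_k=e_{k+1},\qquad ge_{k+1}=q^{-1}ye_k=q^{-1}e_k+(1-q^{-1})e_{k+1},
\end{equation}
and $ge_j=e_j$ for $j\ne k,k+1$. Evaluation on the basis shows that $\eps g=\eps$, that $f_jg^{-1}=f_j$ for $j\ne k,k+1$, and that
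\[
f_kg^{-1}=f_{k+1},\qquad f_{k+1}g^{-1}=qf_k+(1-q)f_{k+1}=qf_ky^{-1}.
\]
Hence $g\rho(x_i)g^{-1}=\rho(\sigma_k(x_i))$ for all $i$, so $g=g_{\sigma_k}$. By \eqref{eq:action}, the forms $v_{ij}$ with $i,j\notin\{k,k+1\}$ are fixed, and $\sigma_kv_{kj}=v_{k+1,j}$.

The element $\sigma_k(x_{k+1})=x_{k+1}x_kx_{k+1}^{-1}$ fixes the point
\[
x_{k+1}*p_k=p_{k+1}+y(p_k-p_{k+1}).
\]
Note also that $f_jy=f_j+a_{j,k+1}f_{k+1}$. For $j\ne k,k+1$, formula \eqref{eq:action} gives
\begin{align*}
(\sigma_kv_{k+1,j})(c)
&=\bigl(qf_ky^{-1}\wedge f_j\bigr)\bigl(p_{k+1}-p_j+y(p_k-p_{k+1})\bigr)\\
&=\bigl((qf_k+(1-q)f_{k+1})\wedge f_j\bigr)(p_{k+1}-p_j)+q\,(f_k\wedge f_jy)(p_k-p_{k+1})\\
&=\bigl(q\,v_{kj}+(1-q)\,v_{k+1,j}+q\,a_{j,k+1}\,v_{k,k+1}\bigr)(c).
\end{align*}
This is the third formula of the lemma. Finally $f_{k+1}y=qtf_{k+1}$, so
\[
(\sigma_kv_{k+1,k})(c)=\bigl(qf_ky^{-1}\wedge f_{k+1}\bigr)\bigl(y(p_k-p_{k+1})\bigr)=tq^2\,v_{k,k+1}(c).\qedhere
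\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alg}]
Identify $\widehat\pi$ with $\widehat F$ by $i_0$. A formal representation of $\pi$ factors through a continuous representation of $\widehat\pi$. By Lemma \ref{lem:ext}, it is therefore determined by its restriction to $F$.

Let $\theta$ be a formal representation of $F$ by matrices over $\Q(q,t)$, and extend it to $\pi$. We claim that $\theta(\pi)$ has entries in $\Bbbk$. As $\pi$ is finitely generated, these entries generate a finitely generated extension $M$ of $\Q(q,t)$. Let $D$ be a $\Q(q,t)$-linear derivation of $M$. Then
\[
w\longmapsto\begin{pmatrix}\theta(w)&D\theta(w)\\0&\theta(w)\end{pmatrix}
\]
is a formal representation of $\pi$. It agrees with $\theta\oplus\theta$ on $F$, hence on $\pi$. So $D=0$. A finitely generated extension in characteristic zero with no non-zero derivations is algebraic, which proves the claim.

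For $\theta=\rho$, the claim shows that the matrices $\rho(\varphi_\tau(x_i))$ are defined over $\Bbbk$. So is $g=g_{\varphi_\tau}$, because it is the unique solution of the linear equations $\eps g=\eps$ and $g\rho(x_i)=\rho(\varphi_\tau(x_i))g$.

Now choose a basis of $H$ dual to $(v_{ij})$, represented by cocycles $c$ defined over $\Q(q,t)$. Apply the claim to their affine actions. It shows that the vectors
\[
(\varphi_\tau^{-1}\cdot c)(x_i)=g^{-1}c(\varphi_\tau(x_i))
\]
are defined over $\Bbbk$. The entries of $L(\tau)$ are $\Q(q,t)$-linear functions of these vectors.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unit}]
We first construct a form on $V$. One checks that $\overline{a_{ji}}=-(qt)^{-1}a_{ij}$ for all $i,j$. Hence $h(e_j,e_i)=a_{ij}/(qt-1)$ defines a non-degenerate hermitian form, linear in the first variable. We have
\[
h(e_i,e_i)=1,\qquad \rho(x_i)=1+(qt-1)\,e_i\otimes h(\cdot,e_i).
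\]
So $\rho$ is unitary on $F$, and by continuity on $\widehat F$.

The maps $g_\varphi$ are unitary too. Let $g_\varphi^\dagger$ be the adjoint. Then $g_\varphi^\dagger g_\varphi$ commutes with $\rho$, so it is a scalar. The map $g_\varphi$ fixes $u$, since it commutes with $\rho(\partial)$ and fixes $\eps$. The vector $u$ is orthogonal to the other eigenspace $\ker\eps$ of $\rho(\partial)$, so $h(u,u)\ne0$. The scalar is therefore $1$. We also write $h$ for the induced form on $E$.

Next we write down the cup product on $H$ in a way that makes sense for $\widehat F$. The map $\rho_2(\partial)-1$ is invertible by \eqref{eq:boundary}. So each class in $H$ has a unique representative $c$ with $c(\partial)=0$, and $\A$ preserves this normalization. Let $c,c'$ be two such cocycles, with fixed points $p_i,p'_i$. Define elements of $E^*$ by
\[
b(w)=h(\cdot,c'(w^{-1})),\qquad r_i=-h(\cdot,p'_i).
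\]
Writing $X_i=\rho_2(x_i)$, we have
\[
b(ww')=b(w')+b(w)\rho_2(w'),\qquad b(x_i)=r_i(X_i-1),\qquad c(x_i)=(1-X_i)p_i .
\]

Consider block matrices acting on $K\oplus E\oplus K$. For $X\in\GL(E)$, a block upper unitriangular conjugate of $\diag(1,X,1)$ has the form
\[
\begin{pmatrix}1&r(X-1)&r(1-X)p\\0&X&(1-X)p\\0&0&1\end{pmatrix}.
\]
Its upper right entry is determined by its other blocks. There is thus a unique representation of $F$ of the form
\[
M(w)=\begin{pmatrix}1&b(w)&d(w)\\0&\rho_2(w)&c(w)\\0&0&1\end{pmatrix}
\]
in which every $M(x_i)$ is such a conjugate of $\diag(1,X_i,1)$. Set $\omega(c,c')=d(\partial)$. With $w_j=x_n\cdots x_{j+1}$, so that $w_n=1$ and $w_0=\partial$, multiplication gives
\[
\omega(c,c')=\sum_{j=1}^n\bigl(r_j+b(w_j)\bigr)\,c(x_j).
\]
This is a sesquilinear form defined over $\Q(q,t)$.

We show that $\omega$ is invariant. The representation $M$ is formal, so it extends to $\widehat F$. Given $\varphi\in\A$, set
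\[
M'(w)=G\,M(\varphi^{-1}(w))\,G^{-1},\qquad G=\diag(1,g_\varphi,1).
\]
Since $g_\varphi$ is unitary, the blocks of $M'$ other than the upper right entry are those attached to the pair $(\varphi\cdot c,\varphi\cdot c')$. The element $\varphi^{-1}(x_i)$ is conjugate to a generator, and each $M(w)$ is the product of a block unitriangular matrix and its own block diagonal. So $M'(x_i)$ is a block unitriangular conjugate of $\diag(1,X_i,1)$. By uniqueness, $M'$ is the representation attached to that pair. Finally $M'(\partial)$ and $M(\partial)$ have the same upper right entry, which proves invariance.

We show that $\omega$ is non-degenerate. Suppose that $\omega(c,c')=0$ for all $c$. The vectors $c(x_j)\in(X_j-1)E$ are subject only to the relation $\sum_j\rho_2(w_j)c(x_j)=0$. So there is $r\in E^*$ such that, for each $j$,
\[
\bigl(r_j+b(w_j)-r\rho_2(w_j)\bigr)(X_j-1)=0 .
\]
Since $w_{j-1}=w_jx_j$, this says that
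\[
b(w_{j-1})-r\rho_2(w_{j-1})=b(w_j)-r\rho_2(w_j).
\]
The common value of these expressions is $-r$, as one sees at $w_n=1$. At $w_0=\partial$ we get $r(\rho_2(\partial)-1)=0$, so $r=0$. Then $b$ vanishes on the $w_j$, which generate $F$. Hence $c'=0$.

To finish, set $\omega^*(c,c')=\overline{\omega(c',c)}$. For each integer $k$, the form $q^k\omega-q^{-k}\omega^*$ is invariant and skew-hermitian. It is non-degenerate for all but finitely many $k$, since $\det(\omega-\kappa\omega^*)$ is a non-zero polynomial in $\kappa$. Its dual is the required form on $H^*$.
\end{proof}

\section{An example}

By \eqref{eq:burau}, the representation $\tau\mapsto g_{\varphi_\tau}$ of $\C_n$ extends the unreduced Burau representation with parameter $q^{-1}$. We show that neither it nor $L$ is defined over $\Q(q,t)$. In particular, it is not Le Dimet's extension.

Take $n=2$, and let $\tau$ be a horizontal twist with three crossings. This is a string link whose strands exchange their endpoints. Denote the meridians $x_2,x_1$ by $a,b$ at the bottom and by $a',b'$ at the top. For one of the two choices of twist, the Wirtinger relations turn the pair $(a'^{-1},a)$ into $(b',b^{-1})$ by three moves $(p,r)\mapsto(r,r^{-1}pr)$. This gives
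\[
ab=a'a^{-1}a'aa'^{-1}a=P^2aP^{-1}a,\qquad\text{where }P=a'a^{-1}.
\]

Apply $\rho$, dividing the meridians by a square root of $qt$ so that they have determinant $1$. Set $y=\tr P$ and $\mu=qt+2+(qt)^{-1}$. Then
\[
\tr a^2=\tr a'^2=\mu-2,\qquad \tr aa'=\mu-y,\qquad \tr ab=q+q^{-1},
\]
the last equality coming from \eqref{eq:boundary}. Using $P^2=yP-1$ and $P^{-1}=y-P$, we find
\[
q+q^{-1}=(y^2+1)(\mu-y)-2y(\mu-2).
\]
The right side is a cubic polynomial in $y$ over $\Q(qt)$. If $y$ were a rational function of $q$ over this field, the right side would have degree divisible by $3$ in $q$. The left side has degree $2$. So $y\notin\Q(q,t)$. Since $\rho(a')=g\rho(a)g^{-1}$ for $g=g_{\varphi_\tau}$, the matrix $g$ is not defined over $\Q(q,t)$.

The map $g$ fixes $u$ and multiplies the line $\ker\eps$ by $\det g$. Hence $\det g\notin\Q(q,t)$. Now $E$ is a line on which all meridians act by $qt$. A cocycle on $F$ has a unique extension to $\pi$, so the extension is the unique solution of a linear system over $\Q(q,t)$. It follows that $L(\tau)\det g$ is a non-zero element of $\Q(q,t)$. Therefore $L(\tau)\notin\Q(q,t)$.

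\section{Garside invariants of string links}

Let $\Delta\in B_n$ be the half twist. The \emph{infimum} $\inf\beta$ of a braid is the largest integer $r$ such that $\Delta^{-r}\beta$ is a positive braid. The \emph{dual infimum} $\inf^*\beta$ is defined in the same way from the band generators and the dual Garside element. We use two known facts about the matrix $L(\beta)$.

\begin{enumerate}
\item The smallest exponent of $t$ in $L(\beta)$ is $\inf\beta$. This is Theorem C(b) of Krammer \cite{Kr2}, combined with his Lemma 3.2, which says that $\Delta$ acts by $t$ times a matrix invertible over $\Z[q^{\pm1}]$. His basis differs from $(v_{ij})$ by a matrix invertible over $\Z[q^{\pm1}]$.
\item The smallest exponent of $q$ in $L(\beta)$ is $2\inf^*\beta$. This is Theorem 1.1 of Ito and Wiest \cite{IW}.
\end{enumerate}

\begin{thm}\label{thm:garside}
The functions $\inf$ and $\inf^*$ extend from $B_n$ to functions $\C_n\to\Q$ such that
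\[
\inf(\tau\tau')\ge\inf\tau+\inf\tau',\qquad {\inf}^*(\tau\tau')\ge{\inf}^*\tau+{\inf}^*\tau'
\]
for all $\tau,\tau'\in\C_n$.
\end{thm}

\begin{proof}
Let $\nu$ range over the extensions to $\Bbbk$ of the $t$-adic valuation of $\Q(q,t)$. Define $\inf\tau$ as the minimum of $\nu(z)$ over all $\nu$ and all entries $z$ of $L(\tau)$. By Lemma \ref{lem:alg}, the entries lie in a finite extension of $\Q(q,t)$. Only finitely many values occur, and they are rational or $+\infty$. The minimum is finite because $L(\tau)\ne0$.

The inequality follows from $L(\tau\tau')=L(\tau)L(\tau')$. On braids we recover the infimum by fact 1. For $\inf^*$, use one half of the $q$-adic valuation and fact 2.
\end{proof}

\begin{cor}
Let $G\subset\C_n$ be a finitely generated subgroup containing $B_n$. Then the inclusion $B_n\subset G$ is a quasi-isometric embedding.
\end{cor}

\begin{proof}
Let $S$ be a finite symmetric generating set of $G$, and choose $C>0$ with $\inf s\ge-C$ for all $s\in S$. Suppose that a braid $\beta$ is a product of $\ell$ elements of $S$. Then $\inf\beta\ge-C\ell$ and $\inf\beta^{-1}\ge-C\ell$. So the Garside normal form of $\beta$ consists of a power $\Delta^r$ with $|r|\le C\ell$, followed by at most $2C\ell$ permutation braids. The length of $\beta$ in the Artin generators is therefore at most $3C\ell\,n(n-1)/2$. The opposite linear bound holds for any finitely generated subgroup.
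\end{proof}

\section{Arbitrary tangles}

The $m$-th Lawrence representation is the action of $B_n$ on the twisted homology of the space of $m$ unordered points in the punctured disk. It has dimension $\binom{n+m-2}{m}$ over $\Q(q,t)$. We use two known results, both with coefficients containing $k=\Q(v)$.

\begin{enumerate}
\item[(a)] Let $W$ be the vector representation of $U_v(\mathfrak{gl}(c|d))$. The direct summands of tensor products of $W$ and $W^*$ form a ribbon category (see \cite{QS}). The braiding makes $W^{\otimes r}$ a module over the Hecke algebra, and
\[
W^{\otimes r}=\bigoplus_\lambda V_\lambda\otimes S^\lambda .
\]
The sum is over the partitions $\lambda$ of $r$ with $\lambda_{c+1}\le d$. The $S^\lambda$ are the Specht modules, and the $V_\lambda$ are pairwise non-isomorphic absolutely simple modules \cite{Moon,Mit}.

\item[(b)] Let $M$ be the Verma module of $U_v(\mathfrak{sl}_2)$ whose highest weight is an indeterminate $s$. Normalize the braiding so that it fixes the tensor square of a highest weight vector. Then $B_n$ acts on the singular vectors of depth $m$ in $M^{\otimes n}$ by the $m$-th Lawrence representation \cite{Koh,Mar}; see \cite{JK} for $m=2$. Here $q=s^{-2}$ and $t=v^2$, up to conventions on signs and inverses.
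\end{enumerate}

\begin{thm}\label{thm:tangles}
For each $m\ge1$ there are a field $\mathbb K\supset\Q(q,t)$ and a functor from framed oriented tangles to finite-dimensional $\mathbb K$-vector spaces whose restriction to $B_n$ is the $m$-th Lawrence representation for every $n\ge2$. After a rescaling, which multiplies these representations by characters, the functor is independent of the framing.
\end{thm}

\begin{proof}
Let $U=U_v(\mathfrak{gl}(1|m))$ and let $a\ge m$. The symmetric power $V_{(a)}$ has dimension $2^m$, whatever the value of $a$. Colour all strands by $V_{(a)}$. By (a), we get a Reshetikhin--Turaev functor $T_a$ from framed oriented tangles to $U$-modules. Rescale it by $v^{-a^2}$ raised to the writhe.

An object of the tangle category is a sequence $\epsilon$ of signs, and its sum $\ell$ is preserved by tangles. Set
\[
\Phi_a(\epsilon)=\Hom_U\bigl(V_{(\ell a-m,\,m)},\,T_a(\epsilon)\bigr)\quad\text{if }\ell\ge2,
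\]
and $\Phi_a(\epsilon)=0$ otherwise. Then $\Phi_a$ is a functor. The dimension of $\Phi_a(\epsilon)$ is at most $2^{m|\epsilon|}$, where $|\epsilon|$ is the length of $\epsilon$.

Suppose that $\epsilon$ consists of $n$ plus signs. By (a), $\Phi_a(\epsilon)$ is the image in $S^{(na-m,m)}$ of the product of $n$ symmetrizers of size $a$, and a braid acts through its $a$-fold cable. This description involves only the Hecke algebra. The partition $(na-m,m)$ also occurs for $\mathfrak{gl}(2|0)$. Applying (a) in that case identifies $\Phi_a(\epsilon)$ with the singular vectors of depth $m$ in the $n$-th tensor power of the simple $U_v(\mathfrak{sl}_2)$-module of dimension $a+1$. In depths up to $m\le a$, this module agrees with $M$ specialized at $s=v^a$. Our rescaling gives the normalization of (b).

Choose a non-principal ultrafilter on the integers $a\ge m$. Let $\mathbb K$ be the ultrapower of $k$, and $\Phi$ the ultraproduct of the functors $\Phi_a$. By the bound on dimensions, $\Phi$ takes values in finite-dimensional $\mathbb K$-vector spaces. The element $s=(v^a)_a$ of $\mathbb K$ is transcendental over $k$. In depths up to $m$, the raising operator and the braiding on $M^{\otimes n}$ are given by fixed matrices over $k[s^{\pm1}]$. Hence the restriction of $\Phi$ to $B_n$ is the representation of (b), with scalars extended to $\mathbb K$.

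Finally, the twist acts on the simple module $V_{(a)}$ by a scalar. A further rescaling by a power of this scalar, with exponent minus the writhe, removes the dependence on the framing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Big5} S. Bigelow, The Burau representation is not faithful for $n=5$, Geom. Topol. 3 (1999) 397--404.

\bibitem{Big} S. Bigelow, Braid groups are linear, J. Amer. Math. Soc. 14 (2001) 471--486.

\bibitem{BM} J. Birman, J. Moody, Obstructions to trivializing a knot, arXiv:math/0206283.

\bibitem{Bud} R. Budney, On the image of the Lawrence--Krammer representation, arXiv:math/0202246.

\bibitem{CT} D. Cimasoni, V. Turaev, A Lagrangian representation of tangles, Topology 44 (2005) 747--767.

\bibitem{DR} M. Dettweiler, S. Reiter, An algorithm of Katz and its application to the inverse Galois problem, J. Symbolic Comput. 30 (2000) 761--798.

\bibitem{DW} M. Dettweiler, S. Wewers, Variation of local systems and parabolic cohomology, Israel J. Math. 156 (2006) 157--185.

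\bibitem{HL} N. Habegger, X.-S. Lin, On link concordance and Milnor's $\bar\mu$ invariants, Bull. London Math. Soc. 30 (1998) 419--428.

\bibitem{HN} K. Hiroe, H. Negami, Long--Moody construction of braid representations and Katz middle convolution, arXiv:2303.05770.

\bibitem{IW} T. Ito, B. Wiest, Lawrence--Krammer--Bigelow representations and dual Garside length of braids, Geom. Topol. 19 (2015) 1361--1381.

\bibitem{JK} C. Jackson, T. Kerler, The Lawrence--Krammer--Bigelow representations of the braid groups via $U_q(\mathfrak{sl}_2)$, Adv. Math. 228 (2011) 1689--1717.

\bibitem{Katz} N. Katz, Rigid Local Systems, Ann. of Math. Stud. 139, Princeton Univ. Press, 1996.

\bibitem{KLW} P. Kirk, C. Livingston, Z. Wang, The Gassner representation for string links, Commun. Contemp. Math. 3 (2001) 87--136.

\bibitem{Koh} T. Kohno, Quantum and homological representations of braid groups, in: Configuration Spaces, Edizioni della Normale, Pisa, 2012, 355--372.

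\bibitem{Kr1} D. Krammer, The braid group $B_4$ is linear, Invent. Math. 142 (2000) 451--486.

\bibitem{Kr2} D. Krammer, Braid groups are linear, Ann. of Math. 155 (2002) 131--156.

\bibitem{Law} R. Lawrence, Homological representations of the Hecke algebra, Comm. Math. Phys. 135 (1990) 141--191.

\bibitem{LeD} J.-Y. Le Dimet, Enlacements d'intervalles et repr\'esentation de Gassner, Comment. Math. Helv. 67 (1992) 306--315.

\bibitem{Long} D. Long, Constructing representations of braid groups, Comm. Anal. Geom. 2 (1994) 217--238.

\bibitem{MW} I. Marin, E. Wagner, A cubic defining algebra for the Links--Gould polynomial, arXiv:1203.5981.

\bibitem{Mar} J. Martel, A homological model for $U_q\mathfrak{sl}(2)$ Verma modules and their braid representations, Geom. Topol. 26 (2022) 1225--1289.

\bibitem{Mit} H. Mitsuhashi, Schur--Weyl reciprocity between the quantum superalgebra and the Iwahori--Hecke algebra, Algebr. Represent. Theory 9 (2006) 309--322.

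\bibitem{Moon} D. Moon, Highest weight vectors of irreducible representations of the quantum superalgebra $U_q(\mathfrak{gl}(m,n))$, J. Korean Math. Soc. 40 (2003) 1--28.

\bibitem{PS} M. Palmer, A. Souli\'e, The pro-nilpotent Lawrence--Krammer--Bigelow representation, arXiv:2211.01855.

\bibitem{QS} H. Queffelec, A. Sartori, Mixed quantum skew Howe duality and link invariants of type A, J. Pure Appl. Algebra 223 (2019) 2733--2779.

\bibitem{Sta} J. Stallings, Homology and central series of groups, J. Algebra 2 (1965) 170--181.

\end{thebibliography}
\end{document}
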